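\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\pagestyle{plain}

\title{A short proof of Lott's theorems on quasilocal energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the vanishing and positivity theorems for Lott's spinorial quasilocal energy, for Riemannian manifolds and for spacelike hypersurfaces. Positivity comes from one Clifford identity and the Cauchy--Schwarz inequality. Vanishing comes from a parallel section and a scaling argument.
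\end{abstract}


\maketitle

\section{Introduction} \label{intro}

In Witten's proof of the positive energy theorem \cite{Witten}, the energy appears as a boundary integral, taken at infinity, of a harmonic spinor. The same integral makes sense for a compact region, but one has to say what the region is compared with and which boundary values the spinor takes. Lott \cite{Lott} settled both points by twisting with the dual spinors of a background manifold. His main theorems say that the resulting quasilocal energy vanishes when the region agrees with the background, and is nonnegative under curvature assumptions. The purpose of this paper is to simplify their proof.

Section \ref{riem} treats Riemannian manifolds. Let $N$ and $M$ be compact and connected, of dimension $n \ge 2$, with nonempty boundary. Let $f : (N,\partial N) \to (M,\partial M)$ be a spin map that takes each component of $\partial N$ isometrically onto a component of $\partial M$. Put $E = S_N \otimes f^*S_M^*$. We call a smooth section $\psi$ of $E$ \emph{harmonic} if it solves the Dirac equation. With $e_n$ the inward unit normal, put
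\begin{equation} \label{Q}
Q(\psi) = - \int_{\partial N} \langle \psi, \nabla_{e_n} \psi \rangle .
\end{equation}
To a nonempty union $C$ of boundary components, Lott associates an affine space ${\mathcal C}_C$ of harmonic sections, specified by a boundary condition that we recall in Section \ref{defn}. The quasilocal energy ${\mathcal E}_C$ is the infimum of $Q$ over ${\mathcal C}_C$.

Write $R_N$ and $R_M$ for the scalar curvatures, and $|\Lambda^2 df|$ for the pointwise supremum of $|df(v) \wedge df(w)|$ over orthonormal pairs $v,w$.

\begin{theorem}[Lott] \label{thmR}
1. Suppose that $f$ is an isometric diffeomorphism. Then ${\mathcal E}_{\partial N} = 0$ whenever ${\mathcal E}_{\partial N} > -\infty$. The latter holds if ${\mathcal C}_{\partial N}$ is a single point, or if the curvature operator of $M$ is nonnegative. \\
2. Suppose that the curvature operator of $M$ is nonnegative and that $R_N \ge |\Lambda^2 df| \, f^*R_M$. Then ${\mathcal E}_C \ge 0$.
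\end{theorem}

In \cite{Lott} the proviso ${\mathcal E}_{\partial N} > -\infty$ is left implicit, by a convention made at the end of Section 2.2 there. Remark \ref{cylinder} shows that it cannot be dropped.

Section \ref{lor} treats spacelike hypersurfaces $N \subset \overline{N}$ and $M \subset \overline{M}$ of Lorentzian manifolds. Here Lott has two boundary conditions, with energies ${\mathcal E}_C$ and ${\mathcal E}^{sa}_C$. Let $\mu$ and $J$ be the energy and momentum densities of $\overline{N}$ along $N$.

\begin{theorem}[Lott] \label{thmL}
Let $\overline{M} = \R^{n,1}$. \\
1. Suppose that $f$ is an isometric diffeomorphism of initial data sets, i.e.\ it preserves the induced metric and the second fundamental form. Then ${\mathcal E}_{\partial N} = 0$. \\
2. Suppose that the dominant energy condition $\mu \ge |J|$ holds. Then ${\mathcal E}_C \ge 0$ and ${\mathcal E}^{sa}_C \ge 0$.
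\end{theorem}

The precise form of part 1 in \cite[Section 3.3]{Lott} is the case $N = M \subset \R^{n,1}$. Remark \ref{deSitter} shows that the second fundamental form has to be included in the hypothesis. We also obtain Lott's extensions of part 2 to time-symmetric and product backgrounds.

Both parts of Theorem \ref{thmR} are read off from a formula for harmonic $\psi$,
\begin{equation} \label{main}
Q(\psi) = \int_N \left( |\nabla \psi|^2 + \tfrac14 R_N |\psi|^2 - \tfrac18 {\mathcal R}(u,v) \right).
\end{equation}
Here ${\mathcal R}$ is the curvature operator of $M$, viewed as a Hermitian form, and $u$ and $v$ come from $\psi$ by left and right Clifford multiplication. Part 2 is the Cauchy--Schwarz inequality for ${\mathcal R}$. For part 1, all that we need from (\ref{main}) is that the integrand is real. The Lorentzian case adds one term. The only facts about spinors that we quote are the local formulas for the spin connection and its curvature.

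We now compare with earlier work. Lott's proof of positivity rests on three quoted results: the Lichnerowicz formula \cite{Lich}, Witten's formula \cite{Witten}, and the curvature estimate of Goette and Semmelmann \cite{GS}, which extends that of Llarull \cite{Llarull}, in the form given by Listing \cite{Listing}. Here the curvature terms in all three are evaluated by one classical identity, Lemma \ref{bianchi}. Goette and Semmelmann take a square root of the curvature operator, transfer it to $N$ and complete a square; see \cite{RT} for a recent use of their method. Listing diagonalizes the curvature operator, inserts a weight, and treats the zeros of $\Lambda^2 df$ separately. Our Lemma \ref{curv} is a shortening of their argument, with no decomposition of the curvature operator, no weight and no case distinction. The use of singular values, and the key observation that the Bianchi identity evaluates both diagonal terms, are due to \cite{GS}. The integration by parts is arranged as in Nester's version of Witten's argument \cite{Nester}. Regarding twisted spinors as homomorphisms is also not new; it appears in \cite{Lott}.

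Our proof of vanishing differs from Lott's. His uses Hodge theory with relative boundary conditions in the Riemannian case, and a computation of the connection on differential forms in the Lorentzian case. We need neither, and in the Riemannian case this also repairs a step; see Remark \ref{cylinder}. Finally, our proofs use no gauge transformations or charge conjugation, and do not distinguish even from odd dimensions.

\section{Riemannian case} \label{riem}

Section \ref{back} sets up the notation and proves two elementary lemmas. Section \ref{defn} recalls the definition of the energy. Theorem \ref{thmR} is proved in Section \ref{prop}.

\subsection{Background} \label{back}

Latin indices run from $1$ to $n$, and an unmarked sum is over all of the repeated indices. Integrals use the Riemannian densities.

As in \cite{Lott}, the spinor bundle $S_N$ has rank $2^{\lceil n/2 \rceil}$. An orthonormal frame $\{e_i\}$ acts on it by self-adjoint operators $\gamma^i$ with $\gamma^i \gamma^j + \gamma^j \gamma^i = 2\delta^{ij}$. There is also a skew-adjoint operator $\gamma^0$, with square $-1$, that anticommutes with each $\gamma^i$. Hats denote the corresponding objects on $M$. We regard $E$ as $\Hom(f^*S_M, S_N)$, with inner product $\langle \phi, \psi \rangle = \Tr(\phi^* \psi)/\rank(S_N)$ and the induced connection $\nabla$. Thus $\gamma^i$ acts on the left and $\widehat{\gamma}^i$ acts on the right. A section $\psi$ is harmonic if $\sum \gamma^i \nabla_i \psi = 0$.

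If $N$ and $M$ are not spin then $S_N$ and $S_M$ exist only locally. Since $f$ is a spin map, $E$ still exists globally, with its inner product, connection and Clifford multiplication. Our computations are local, so they include this case.

Put $R_{ijkl} = \langle R(e_i,e_j) e_l, e_k \rangle$, so that $R_N = \sum R_{ijij}$. The curvature of $S_N$ is $\frac14 \sum_{k,l} R_{ijkl} \gamma^k \gamma^l$ \cite[Section II.4]{LM}. At a given point, the singular value decomposition provides orthonormal bases with $df(e_i) = \lambda_i \widehat{e}_i$. In these bases the curvature of $E$ is
\begin{equation} \label{Omega}
\Omega_{ij} \psi = \frac14 \sum_{k,l} \left( R_{ijkl} \, \gamma^k \gamma^l \psi - \lambda_i \lambda_j \widehat{R}_{ijkl} \, \psi \widehat{\gamma}^k \widehat{\gamma}^l \right).
\end{equation}

\begin{lemma} \label{bianchi}
Let $c_1, \ldots, c_n$ be pairwise anticommuting operators whose squares are scalars. If the numbers $B_{ijk}$ satisfy $B_{ijk} = -B_{jik}$ and $B_{ijk} + B_{jki} + B_{kij} = 0$, then
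\begin{equation} \label{cubic}
\sum B_{ijk} \, c_i c_j c_k = 2 \sum B_{ijj} \, c_j^2 c_i .
\end{equation}
Consequently, for any tensor with the symmetries of a Riemann tensor,
\begin{equation} \label{quartic}
\sum R_{ijkl} \, c_i c_j c_k c_l = -2 \sum R_{ijij} \, c_i^2 c_j^2 .
\end{equation}
\end{lemma}
\begin{proof}
For distinct $i,j,k$, the product $c_i c_j c_k$ is invariant under cyclic permutations, so those terms cancel. The terms with $i=j$ vanish. The terms with $k=j$, and those with $k=i$, each add up to $\sum B_{ijj} c_j^2 c_i$. This proves (\ref{cubic}). The left-hand side of (\ref{quartic}) is therefore $2 \sum R_{ijjl} c_j^2 c_i c_l$. As $R_{ijjl}$ is symmetric in $i$ and $l$, only the terms with $i=l$ survive.
\end{proof}

Put $\gamma^{ij} = \gamma^i \gamma^j - \delta^{ij}$, which is antisymmetric in $i$ and $j$, and put
\begin{equation} \label{W}
W(\psi) = -\frac12 \sum \langle \psi, \gamma^i \gamma^j \Omega_{ij} \psi \rangle .
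\end{equation}
The latter does not depend on the frame.

\begin{lemma} \label{green}
If $\phi$ and $\psi$ are harmonic then
\begin{equation} \label{parts}
\int_{\partial N} \langle \phi, \gamma^n \psi \rangle = 0
\qquad \text{and} \qquad
Q(\psi) = \int_N \left( |\nabla \psi|^2 + W(\psi) \right).
\end{equation}
\end{lemma}
\begin{proof}
Work at a point $p$, with a frame $\{e_i\}$ whose covariant derivatives vanish at $p$. Let $P^i$ stand either for $\gamma^i$, or for $\gamma^{ij}$ with $j$ fixed. Since $\nabla$ is unitary, any sections $\phi$ and $\chi$ satisfy
\begin{equation} \label{leibniz}
\sum_i e_i \langle \phi, P^i \chi \rangle = \sum_i \left( \langle \nabla_i \phi, P^i \chi \rangle + \langle \phi, P^i \nabla_i \chi \rangle \right)
\end{equation}
at $p$. Taking $P^i = \gamma^i$ and $\chi = \psi$ shows that $\sum \langle \phi, \gamma^i \psi \rangle e_i$ is divergence-free. Next, the Dirac equation gives $\nabla_i \psi = -\sum_j \gamma^{ij} \nabla_j \psi$. Apply (\ref{leibniz}) to $\psi$ and $\nabla_j \psi$ with $P^i = \gamma^{ij}$, and sum over $j$. As $[e_i,e_j]$ vanishes at $p$, we get
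\[
\sum e_i \langle \psi, \nabla_i \psi \rangle
= - \sum \langle \nabla_i \psi, \gamma^{ij} \nabla_j \psi \rangle - \sum \langle \psi, \gamma^{ij} \nabla_i \nabla_j \psi \rangle
= |\nabla \psi|^2 + W(\psi).
\]
Both identities now follow from the divergence theorem.
\end{proof}

\subsection{Definition of the energy} \label{defn}

Along $\partial N$, the boundary isometry and the inward normals identify $f^*TM$ with $TN$. Lott's data include a lift of this to an identification of $E|_{\partial N}$ with $\End(S_N)|_{\partial N}$. When $f$ is an isometric diffeomorphism, it is understood that $df$ identifies $E$ with $\End(S_N)$ on all of $N$.

Let $1_C$ be the section of $E|_{\partial N}$ that equals the identity on $C$ and zero elsewhere. Let $T$ be the involution of $E|_{\partial N}$ given by conjugation with $\gamma^0 \gamma^n$. Note that $T1_C = 1_C$, and that $T$ anticommutes with left multiplication by $\gamma^n$. Let ${\mathcal H}$ be the space of harmonic sections $\eta$ with $T\eta = -\eta$ on $\partial N$. Let $\overline{1}_C$ be the component of $1_C$ that is orthogonal to $\gamma^n {\mathcal H}|_{\partial N}$ in $L^2(\partial N; E)$. Finally, let $L$ be the subbundle $\Ker(T-I)^\perp$. In the present setting $T$ is self-adjoint, so $L = \Ker(T+I)$.

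\begin{definition}[\cite{Lott}] \label{energy}
Let ${\mathcal C}_C$ be the set of harmonic sections $\psi$ for which $\psi|_{\partial N} - \overline{1}_C$ takes values in $L$. Put ${\mathcal E}_C = \inf_{\psi \in {\mathcal C}_C} Q(\psi)$.
\end{definition}

Lott uses elliptic theory to see that ${\mathcal C}_C$ is nonempty. We will not need this: the lower bounds hold for all harmonic sections, and for the vanishing statements we exhibit an element. Moreover, the proofs of the theorems only use that $L$ is a linear subbundle and that ${\mathcal H}$ consists of harmonic sections. They therefore also cover the boundary condition of \cite[Section 2.6]{Lott} for odd $n$.

\subsection{Properties of the energy} \label{prop}

\begin{lemma} \label{curv}
The function $W(\psi)$ is real. If the curvature operator of $M$ is nonnegative then
\[
W(\psi) \ge \tfrac14 \left( R_N - |\Lambda^2 df| \, f^*R_M \right) |\psi|^2 .
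\]
\end{lemma}
\begin{proof}
Fix $p \in N$ and use the bases of (\ref{Omega}). On arrays $a = (a_{ij})$ of elements of $E_p$, consider the Hermitian form
\[
{\mathcal R}(a,b) = \sum \widehat{R}_{ijkl} \langle a_{ij}, b_{kl} \rangle .
\]
Only entries with $i \ne j$ and $k \ne l$ contribute. For these, left multiplication by $\gamma^i \gamma^j$ and right multiplication by $\widehat{\gamma}^k \widehat{\gamma}^l$ are skew-adjoint. Put
\[
u_{ij} = \lambda_i \lambda_j \gamma^i \gamma^j \psi, \qquad v_{ij} = \psi \widehat{\gamma}^i \widehat{\gamma}^j .
\]
Then (\ref{Omega}), and (\ref{quartic}) with $c_i = \gamma^i$, give
\begin{equation} \label{split}
W(\psi) = \tfrac14 R_N |\psi|^2 - \tfrac18 {\mathcal R}(u,v).
\end{equation}
This is real, since a product of two commuting skew-adjoint operators is self-adjoint.

Using (\ref{quartic}) again, with $c_i = \lambda_i \gamma^i$ and with $c_i = \widehat{\gamma}^i$, we find
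\[
{\mathcal R}(u,u) = 2 \sum \lambda_i^2 \lambda_j^2 \widehat{R}_{ijij} \, |\psi|^2,
\qquad
{\mathcal R}(v,v) = 2 \sum \widehat{R}_{ijij} \, |\psi|^2 = 2 (f^*R_M) |\psi|^2 .
\]
Suppose that the curvature operator is nonnegative. Then $\widehat{R}_{ijij} \ge 0$, and expanding in an orthonormal basis of $E_p$ shows that ${\mathcal R}$ is positive semidefinite. Since $|\lambda_i \lambda_j| \le |\Lambda^2 df|$ for $i \ne j$, we have ${\mathcal R}(u,u) \le |\Lambda^2 df|^2 \, {\mathcal R}(v,v)$. The Cauchy--Schwarz inequality gives ${\mathcal R}(u,v) \le |\Lambda^2 df| \, {\mathcal R}(v,v)$. Inserting this into (\ref{split}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmR}]
Under the hypotheses of part 2, Lemmas \ref{green} and \ref{curv} give $Q(\psi) \ge 0$ for every harmonic $\psi$. Hence ${\mathcal E}_C \ge 0$.

For part 1, the identity section $1$ of $E = \End(S_N)$ is parallel, and hence harmonic. By the first identity in (\ref{parts}), its boundary value is orthogonal to $\gamma^n {\mathcal H}|_{\partial N}$, so $\overline{1}_{\partial N} = 1_{\partial N}$. Thus ${\mathcal C}_{\partial N} = 1 + V$, where $V$ is a vector space of harmonic sections. For $\rho \in V$ and $z \in \C$,
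\[
Q(z 1 + \rho) = Q(\rho) - \overline{z} \int_{\partial N} \langle 1, \nabla_{e_n} \rho \rangle .
\]
By Lemmas \ref{green} and \ref{curv}, this is real for every $z$, so the integral vanishes. Therefore ${\mathcal E}_{\partial N} = \inf_{\rho \in V} Q(\rho)$. Since $Q(t\rho) = t^2 Q(\rho)$ for $t \in \R$, the infimum is $0$ or $-\infty$. It is $0$ if $V = 0$. By part 2, it is also $0$ if the curvature operator of $M$ is nonnegative.
\end{proof}

\begin{remark} \label{cylinder}
The value $-\infty$ occurs. Let $f$ be the identity map of $[-1,1] \times S^1$, with the metric $ds^2 + \cosh^2(s) \, d\theta^2$. The form $\alpha = ds/\cosh(s)$ is closed and coclosed, so $\nabla \alpha$ is symmetric and trace-free. Hence $\rho = \sum \alpha(e_i) \gamma^i$ is harmonic. On the boundary it is a multiple of $\gamma^n$, so $T\rho = -\rho$ and $\rho \in V$. As $|\rho|^2 = \cosh^{-2}(s)$ has positive inward derivative on both boundary circles,
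\[
Q(\rho) = -\frac12 \int_{\partial N} e_n |\rho|^2 < 0 .
\]
Thus ${\mathcal E}_{\partial N} = -\infty$. The proof of vanishing in \cite[Section 2.3]{Lott} uses an identity which would make $Q$ vanish on all closed and coclosed forms. The example shows that this identity does not hold in general.
\end{remark}

\section{Lorentzian case} \label{lor}

Section \ref{backL} describes the setting. In Section \ref{product} we make the two changes that are needed in the preceding argument. Theorem \ref{thmL} is proved in Section \ref{mink}.

\subsection{Background} \label{backL}

Let $f : N \to M$ be as before, where $N$ and $M$ are now spacelike hypersurfaces in Lorentzian manifolds $\overline{N}$ and $\overline{M}$. Let $e_0$ be the future unit normal of $N$ and let $K_{ij} = \langle \overline{\nabla}_{e_i} e_0, e_j \rangle$ be the second fundamental form. From now on, $R_{ijkl}$ and $R_{ijk0}$ are components of the curvature of $\overline{N}$. In terms of the Einstein tensor $G$ of $\overline{N}$,
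\begin{equation} \label{muJ}
\mu = G(e_0,e_0) = \frac12 \sum R_{ijij}, \qquad J_i = G(e_0,e_i) = -\sum_j R_{ijj0} .
\end{equation}

We identify $S_N$ with $S_{\overline{N}}|_N$, so that $\gamma^0, \ldots, \gamma^n$ are the Clifford multiplications by the coframe dual to $e_0, \ldots, e_n$. We keep the inner product, but use the connection of $S_{\overline{N}}$. By the local formula for the spin connection, its derivative along $e_i$ is the intrinsic one plus the self-adjoint operator
\begin{equation} \label{A}
A_i = \frac12 \sum_l K_{il} \gamma^l \gamma^0 .
\end{equation}
Its curvature is
\begin{equation} \label{curvL}
\frac14 \sum_{k,l} R_{ijkl} \gamma^k \gamma^l + \frac12 \sum_k R_{ijk0} \gamma^k \gamma^0 .
\end{equation}

Suppose that $\overline{M} = \R \times X$, with the metric $-dt^2 + g_X$. For Minkowski space, we take $\partial_t$ to be the constant timelike vector field that is chosen in \cite[Section 3.3]{Lott}. Following Lott, we give $S_{\overline{M}}$ the inner product determined by $\partial_t$. Then $S_{\overline{M}}$ is the pullback of $S_X$, as a Hermitian bundle with connection. Writing $F : N \to X$ for the composition of $f$ with the projection, we have
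\begin{equation} \label{EL}
E = \Hom(f^* S_{\overline{M}}, S_N) = \Hom(F^* S_X, S_N).
\end{equation}

Harmonic sections, $Q$ and $W$ are defined as before, using the inner product and connection of (\ref{EL}). The energy ${\mathcal E}_C$ is given by Definition \ref{energy}, where the identification along $\partial N$ now also matches the future unit normals of $N$ and $M$. For the second energy, let $\langle \cdot, \cdot \rangle'$ be the inner product on $E$ obtained by using the unit normal of $M$ in place of $\partial_t$. Write $\langle \cdot, \cdot \rangle = \langle \cdot, H^2 \, \cdot \rangle'$ with $H$ positive. Then ${\mathcal E}^{sa}_C$ is defined in the same way as ${\mathcal E}_C$, with $T$ replaced by $H^{-1} T H$ and $1_C$ replaced by a constant multiple of $H^{-1} 1_C$. What matters here is that both energies are infima of $Q$ over sets of harmonic sections.

\subsection{Background space in a product} \label{product}

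\begin{proposition} \label{propL}
The identities (\ref{parts}) continue to hold. If the curvature operator of $X$ is nonnegative then every harmonic $\psi$ satisfies
\begin{equation} \label{ineqL}
Q(\psi) \ge \int_N \left( |\nabla \psi|^2 + \tfrac14 \left( 2\mu - 2|J| - |\Lambda^2 dF| \, F^*R_X \right) |\psi|^2 \right).
\end{equation}
\end{proposition}
\begin{proof}
The proof of Lemma \ref{green} used unitarity only in (\ref{leibniz}). With a frame chosen as there, for the intrinsic connection of $N$, the two sides of (\ref{leibniz}) now differ by
\[
\sum_i \langle \phi, \{A_i, P^i\} \chi \rangle = \frac12 \sum_{i,l} K_{il} \langle \phi, \{\gamma^l \gamma^0, P^i\} \chi \rangle ,
\]
where braces denote the anticommutator. We have $\{\gamma^l \gamma^0, \gamma^i\} = 2\gamma^{il} \gamma^0$. Also, $\{\gamma^l \gamma^0, \gamma^{ij}\}$ equals $2 \gamma^l \gamma^i \gamma^j \gamma^0$ if $l,i,j$ are distinct, and vanishes otherwise. Both expressions are antisymmetric in $i$ and $l$, while $K$ is symmetric. Hence (\ref{leibniz}) holds, and so does (\ref{parts}).

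By (\ref{curvL}) and (\ref{EL}), the curvature of $E$ is given by (\ref{Omega}) for the map $F : N \to X$, plus $\frac12 \sum_k R_{ijk0} \gamma^k \gamma^0 \psi$. The proof of Lemma \ref{curv} applies to the first part, with $R_N$ replaced by $\sum R_{ijij} = 2\mu$. By (\ref{cubic}) and (\ref{muJ}), the second part contributes
\[
-\frac14 \sum R_{ijk0} \langle \psi, \gamma^i \gamma^j \gamma^k \gamma^0 \psi \rangle = \frac12 \sum J_i \langle \psi, \gamma^i \gamma^0 \psi \rangle
\]
to $W(\psi)$. This is at least $-\frac12 |J| \, |\psi|^2$, since $\sum J_i \gamma^i \gamma^0$ is self-adjoint with square $|J|^2$.
\end{proof}

In particular, if the curvature operator of $X$ is nonnegative and $2(\mu - |J|) \ge |\Lambda^2 dF| \, F^*R_X$, then ${\mathcal E}_C \ge 0$ and ${\mathcal E}^{sa}_C \ge 0$. This is the positivity statement of \cite[Section 3.4]{Lott}, with $f$ regarded as a map to $X$. If instead $M$ is totally geodesic in an arbitrary $\overline{M}$, then the connection on $S_{\overline{M}}|_M$ is the intrinsic one. Taking $X = M$ then gives the positivity statement of \cite[Section 3.2]{Lott}.

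\subsection{Background space in Minkowski space} \label{mink}

\begin{proof}[Proof of Theorem \ref{thmL}]
Part 2 follows from (\ref{ineqL}) with $X = \R^n$.

For part 1, extend $df$ to an isometry $T\overline{N}|_N \to f^* T\overline{M}$ by matching the future unit normals. This preserves the connections, since they are determined by the induced metrics and the second fundamental forms. Hence $E = \End(f^* S_{\overline{M}})$ as a bundle with connection. In particular, $E$ is flat and its identity section $1$ is parallel. As in the Riemannian case, the first identity in (\ref{parts}) gives $1 \in {\mathcal C}_{\partial N}$. Since $W = 0$, the second identity gives $Q(\psi) = \int_N |\nabla \psi|^2$ for all harmonic $\psi$. This is nonnegative and vanishes at $\psi = 1$.
\end{proof}

\begin{remark} \label{deSitter}
An isometry of the induced metrics is not enough in part 1. Let $N$ and $M$ be the unit balls in the slices $t=0$ of $-dt^2 + e^{2t} dx^2$ and of $\R^{n,1}$, and let $f$ be the identity. Then $K_{ij} = \delta_{ij}$, $\mu = \frac12 n(n-1)$ and $J = 0$. The Dirac equation reads $\sum \gamma^i \partial_i \psi + \frac{n}{2} \gamma^0 \psi = 0$. It has the positive definite solution $\phi = \exp(-\frac{n}{2} x_1 \gamma^1 \gamma^0)$. By (\ref{parts}),
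\[
\int_{\partial N} \langle \phi, \overline{1}_{\partial N} \rangle = \int_{\partial N} \langle \phi, 1_{\partial N} \rangle > 0,
\]
so $\overline{1}_{\partial N} \ne 0$. Note that $\overline{1}_{\partial N}$ is fixed by $T$, and hence is orthogonal to $L$. By (\ref{ineqL}) and the Sobolev trace inequality, there is some $c > 0$ such that every $\psi \in {\mathcal C}_{\partial N}$ satisfies
\[
Q(\psi) \ge c \int_{\partial N} |\psi|^2 \ge c \int_{\partial N} |\overline{1}_{\partial N}|^2 .
\]
Thus ${\mathcal E}_{\partial N} > 0$.
\end{remark}

\end{document}
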